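# Removing Popular Faces with Three Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A face of a curve arrangement is *popular* if it has two edges on the same curve. It is NP-complete to decide whether one additional curve can remove all popular faces. We show that the difficulty disappears when a few more curves are allowed. If no curve has its two endpoints next to each other on the frame, then three closed curves always suffice, however large the arrangement is, and two curves do not. For arbitrary arrangements without self-intersections and every $c\ge4$, a simple count along the frame decides whether $c$ curves suffice. The curves can be constructed in deterministic polynomial time.

## 1 Introduction

Consider a finite set $\mathcal A$ of curves in a disk, whose boundary we call the *frame*. A curve is either *closed*, or *open* with both ends on the frame. We assume that no curve intersects itself, that all endpoints are distinct, and that the curves meet in finitely many points, each a crossing of exactly two curves.

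The crossings cut the curves into *edges*; an uncrossed curve is a single edge. The curves cut the disk into *faces*. A face is *popular* if two of its edges lie on one curve. A set of new curves *resolves* $\mathcal A$ if the enlarged arrangement has no popular face. Edges of the new curves count as well, so every added curve can create popular faces of its own. The problem **N$c$R** asks whether at most $c$ curves resolve $\mathcal A$.

**Nonograms.** The question comes from the curved nonograms of van de Kerkhof et al. [3]. In these puzzles, a clue describes which faces along one side of a curve are to be colored. A popular face is counted more than once by the same clue. The puzzles with the simplest rules, called *basic*, are those without popular faces. One would like to turn the output of a puzzle generator into a basic puzzle.

**Removing popular faces.** Brunck et al. [1] studied local reconnections of the existing curves and proved the resulting problem NP-hard. De Nooijer et al. [2] proposed adding curves instead. They proved that N1R is NP-complete, and gave a randomized $2^k\,\mathrm{poly}(n)$-time algorithm for arrangements with $k$ popular faces. However, one curve cannot succeed if some face has three edges on the same curve. This leaves the question of how many curves are needed in general. We know of no earlier bound on this number.

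### 1.1 Results

The endpoints cut the frame into *gaps*. A gap is an *ear* if both of its ends belong to the same curve. Ears turn out to be the only reason why many curves can be necessary.

**Theorem 1.** *Every arrangement without ears can be resolved by three closed curves, which can be constructed in polynomial time. There is an arrangement of two closed curves that cannot be resolved by two curves.*

An ear of a curve $a$ is *idle* if $a$ is uncrossed and no popular face lies between $a$ and the ear. We can cut this region off and regard $a$ as part of the frame. Repeat this until no idle ear is left, and let $m$ be the number of ears of the resulting *trimmed* arrangement.

**Theorem 2.** *For every $c\ge4$, an arrangement can be resolved by at most $c$ curves if and only if $m\le2c$. The curves can be constructed in polynomial time.*

Thus the minimum number of curves is exactly $\lceil m/2\rceil$ if $m\ge7$, and at most four otherwise. Section 2 proves the lower bound in Theorem 1, Section 3 proves the upper bound, and Section 4 treats ears.

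## 2 A face that two curves cannot resolve

Let $a$ and $b$ be two triangles forming a six-pointed star. The central face $F$ is a hexagon whose sides alternate between $a$ and $b$. Suppose that two curves $\alpha,\beta$ resolve this arrangement. A face whose boundary follows $\partial F$ past two vertices of $F$ is popular, so there is no such face.

Assume first that $\alpha$ and $\beta$ do not cross inside $F$. Their arcs with ends on $\partial F$ are disjoint chords. They cut $F$ into regions, and the boundary of each region lies on one face. Hence every region has at most two chords, and the regions form a path. A region with two chords meets $\partial F$ in two arcs. Neither arc contains a vertex of $F$, since that arc would use both $a$ and $b$, and the other arc would repeat one of them. So all six vertices lie in the at most two end regions, a contradiction.

Now assume that $\alpha$ and $\beta$ cross at a point $p$ inside $F$. Suppose an edge at $p$, say of $\alpha$, ends at another such crossing $p'$. Each of its two faces has only one $\beta$-edge, so both $\beta$-edges at $p$ end at $p'$. By symmetry, so do both $\alpha$-edges. Then neither curve meets $\partial F$, and $\partial F$ lies on a single face, a contradiction.

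Therefore all four edges at $p$ end on $\partial F$. They cut $F$ into four regions. In each region, the face at $p$ already has an $\alpha$-edge and a $\beta$-edge, so it is the whole region. One of the four contains two vertices of $F$, again a contradiction. ∎

## 3 Three curves suffice

We draw arcs in three *colors* $\alpha,\beta,\gamma$, where arcs of equal color never cross. First we subdivide the faces of $\mathcal A$ by many short arcs. Their loose ends are then wound around the vertices of $\mathcal A$. A bundle of arcs that winds around a crossing meets the two original curves alternately, as often as we like. These curves keep the faces inside the bundle small, which gives us room to reconnect the arcs until only one curve of each color remains.

Let $\mathcal A$ have no ears. We set aside uncrossed closed curves; Appendix A puts them back. Contract the frame and its exterior to a point $\infty$. The remaining curves form a multigraph $M$ on the sphere, which has $\infty$ as a vertex if there are open curves. If $M$ is empty, no face is popular. Otherwise, *label* each edge by its curve. Then:

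> **(P)** Every vertex of $M$ has degree at least four, and consecutive edges around a vertex have different labels.

Direct the boundary walks of every face so that the face lies on the left. Each edge thus gives two opposite *darts*. Let $d^+$ be the successor of a dart $d$ in its walk. The *corner of $d$* is the angle between $d$ and $d^+$, and it receives the label of $d$. By (P), consecutive corners of a walk have different labels.

### 3.1 The blueprint

A *cross* consists of an $\alpha$-arc and a $\beta$-arc that cross once. The following auxiliary drawing, the *blueprint*, will later be shifted relative to $M$.

**Lemma 1.** *There is a connected plane multigraph $\Gamma\supseteq M$ on the same vertices, with all edges colored $\gamma$ and with one cross in each face ("cell"), that has the following properties.*

1. *Every new edge joins corners of $M$ with different labels. Every cell is a disk with two, three or four sides. Its cross ends at its angles, with at least one end in each angle.*
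2. *Around every vertex $v$, the $\alpha$-ends and $\beta$-ends alternate. The number $r(v)$ of $\alpha$-ends is even and at least four, and the number of $\gamma$-ends is even.*
3. *The arcs of each color connect all vertices.*

*Proof.* If a face of $M$ has boundary walks $K_1,\dots,K_j$ with $j\ge2$, insert *bridges* $K_1K_2,\dots,K_jK_1$. They cut the face into two disks. Different walks lie in different components of $M$, so each bridge joins different labels.

Consider a disk with corners $c_0,\dots,c_{t-1}$, where $t\ge5$. If $c_1$ and $c_{t-2}$ have different labels, join them and cut off a quadrilateral. Otherwise $c_1$ and $c_{t-1}$ have different labels; join them and cut off a triangle. Continue with the new diagonal in the role of $c_0c_{t-1}$. The second case never occurs twice in a row, so each corner of the disk receives at most two diagonals. Put a cross into each cell as required in (1).

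Call an edge *good* if, at one endpoint, the two cross ends next to it have different colors. Within a cell, the two cross ends next to a given side are consecutive around the cross, so their colors differ. Hence goodness does not depend on the chosen endpoint. Within an angle the colors alternate anyway. So the alternation in (2) holds once all edges are good.

To insert a *lens*, double an edge and put a cross into the new digon. Color the cross so that the left copy of the edge is good. This preserves (1). The lens has type $2{+}2$ or $1{+}3$, according to how its four ends are divided between the endpoints. With type $2{+}2$, the right copy is good exactly if the old edge was good. With type $1{+}3$, it is good exactly if the old edge was not.

First make all edges good with $1{+}3$ lenses. Then put two $2{+}2$ lenses on every edge, which gives (3) and $r(v)\ge4$.

Finally, consider at each vertex the pair consisting of $r(v)$ and the number of $\gamma$-ends, modulo 2. A $2{+}2$ lens adds $(1,1)$ at both endpoints. Two adjacent $1{+}3$ lenses with their single ends at the same endpoint add $(1,0)$ at both endpoints. Both operations keep all edges good. Working from the leaves of a spanning tree to its root, we make all pairs zero except possibly at the root. The pair at the root is then zero too, since every arc has two ends. ∎

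Let $W(v)$ be the cyclic word formed by the colors of all ends around $v$.

### 3.2 Wedges

All our words are over $\{\alpha,\beta,\gamma\}$ and have no two equal consecutive letters. For every ordering $x,y,z$ of the three colors, we have two *rules*:

$$z\,xy\,z\leftrightarrow z\,yx\,z\quad\text{(swap)},\qquad\qquad z\,xyx\,z\leftrightarrow z\,y\,z\quad\text{(cap)}.$$

Write $w\Rightarrow w'$ if $w'$ arises from $w$ by finitely many simultaneous applications of rules, possibly none. The parts between the two letters $z$ must be disjoint, and these letters $z$ must stay unchanged. At the very beginning of a word, the left $z$ may be missing.

Such a *step* can be drawn in a *wedge* between two edges with a common vertex. Place $w$ on one edge and $w'$ on the other, both read away from the vertex. Join the unchanged letters by parallel arcs. For a swap, draw two crossing arcs. For a cap, join the two letters $y$, and join the two letters $x$ by an arc that crosses the $y$-arc once.

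**Observation 1.** *If the two sides of a wedge have different labels, no face of this drawing between the vertex and an unchanged arc repeats a color or a label.*

Indeed, every such face has at most one piece of each side. Its other edges are the innermost parallel arc, or two consecutive parallel arcs, or an $x$-edge and a $y$-edge at a crossing together with at most one neighboring $z$-arc.

### 3.3 Whirls

A *whirl* of degree $D$ for a cyclic word $W$ is a sequence of infinite words

$$w_0\Rightarrow w_1\Rightarrow\dots\Rightarrow w_D=w_0$$

such that $w_0$ ends in $WWW\cdots$ and the number of deleted letters exceeds the number of inserted letters by $|W|$.

We draw it in the $D$ wedges between $D$ rays. Far from the center, an arc that starts at position $p$ of $w_0$ returns at position $p-|W|$. So the outer part of the drawing consists of $|W|$ disjoint *spirals*, one for each letter of $W$.

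**Lemma 2.** *Let $W=AB$ and $W'=A'B$ be cyclic words, where $B$ begins and ends with $z$ and $zAz\leftrightarrow zA'z$ is a rule. If $W'$ has a whirl, then $W$ has a whirl of the same degree. Its curves arise from the old ones by continuing the spirals through one copy of the drawing of this rule.*

*Proof.* Write $w_i=u_i(A'B)^\infty$, where the tails correspond to each other under the steps. Choose the prefixes so long that each ends with an unchanged copy of $A'B$. Since $w_D=w_0$ and $|u_0|-|u_D|=|W'|$, we have $u_0=u_DA'B$.

For $i<D$, use the words $u_i(AB)^\infty$ with the old rule applications. In the last step, also change the first $A$ of the tail into $A'$. This produces
$$u_DA'B(AB)^\infty=u_0(AB)^\infty .$$
The net number of deleted letters is $|W'|+|A|-|A'|=|W|$. ∎

We may therefore specify a whirl by a *chain* of cyclic words, each arising from the previous one by a rule, together with a *base whirl* for the last word. To trace a curve, we follow it through the rules of the chain.

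Put $U_r=(\gamma\alpha\gamma\beta)^r$.

**Lemma 3.** *For every even $r\ge2$ and every $D\ge4$, the word $U_r$ has a whirl of degree $D$ in which every curve contains a spiral.*

*Proof.* We use two base whirls, padded with steps that change nothing. The first is for $(xyz)^2$. With $T=(xyz)^\infty$, it is
$$y\,xyzxyz\,T\;\Rightarrow\; xzxyz\,T\;\Rightarrow\; zyz\,T\;\Rightarrow\; y\,T .$$
The second is for $V=\gamma\alpha\gamma\beta\gamma\beta\gamma\alpha$. With $T=V^\infty$, it is
$$\beta\gamma\alpha\gamma\beta\gamma\beta\gamma\alpha\,T\;\Rightarrow\;\beta\alpha\beta\gamma\beta\gamma\alpha\,T\;\Rightarrow\;\alpha\gamma\beta\gamma\alpha\,T\;\Rightarrow\;\alpha\beta\alpha\,T\;\Rightarrow\;\beta\,T .$$
Each step is one cap. No letter is inserted, and in a full round every surviving letter moves strictly closer to the beginning. Hence every arc can be traced backwards to a spiral.

It remains to find a chain from $U_r$ to one of these words. Two caps give
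$$\gamma\alpha\gamma\beta\gamma\alpha\gamma\to\gamma\alpha\beta\alpha\gamma\to\gamma\beta\gamma .$$
Suppressing the letters $\gamma$, we write this as $[\alpha\beta\alpha]\to[\beta]$. Symmetrically, $[\beta\alpha\beta]\to[\alpha]$. There are three cases.

- For $r\ge6$, the sequence $[\alpha\beta\alpha\,\beta\alpha\beta\,\alpha\beta\alpha]\to[\beta\alpha\beta]\to[\alpha]$ turns $U_r$ into $U_{r-4}$.
- For $r=4$, we have $[\alpha\beta\alpha\,\beta\alpha\beta\,\alpha\beta]\to[\beta\alpha\alpha\beta]$, which is the cyclic word $V$.
- For $r=2$, a cap and a swap give $\gamma\alpha\gamma\beta\gamma\alpha\gamma\beta\to\gamma\alpha\beta\alpha\gamma\beta\to(\gamma\alpha\beta)^2$.

These chains insert no letters either, so every curve can be traced back to a spiral of $U_r$. ∎

The two bracketed relations are the classical presentation of the quaternion group. The reduction of $r$ by four is a discrete form of Dirac's belt trick.

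**Lemma 4.** *There is a chain from $W(v)$ to $U_{r(v)}$ that deletes no letters.*

*Proof.* By Lemma 1, $W(v)$ arises from $(\alpha\beta)^{r(v)}$ by putting a $\gamma$ into an even number of the $2r(v)$ slots between letters. So the number of empty slots is even. Let $\{x,y\}=\{\alpha,\beta\}$. The swap $xy\gamma x\to x\gamma yx$ moves an empty slot one place to the right. Two adjacent empty slots are filled by $xyx\to x\gamma y\gamma x$. ∎

Lemmas 2–4 give every vertex $v$ a whirl for $W(v)$ whose degree is the degree of $v$ in $M$.

### 3.4 Assembling the drawing

Let $F$ be a face of $M$. For each dart $d$ of $F$, draw a $\gamma$-arc close to the boundary of $F$, from the three-quarter point of $d$ to the midpoint of $d^+$. It cuts off a wedge at the corner of $d$. What remains of $F$ is its *core*.

The boundary of the core alternates between these $\gamma$-arcs and the third quarters of the darts. Copy the part of the blueprint inside $F$ into the core, as follows.

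- The side $d$ becomes the $\gamma$-arc that ends at the midpoint of $d$.
- The ends in the corner of $d$ are spread out, in order, along the third quarter of $d$.

The two copies of an edge of $M$ meet at its midpoint and form one $\gamma$-arc that crosses it.

No face in a core is popular. To see this, note that a cross divides its cell into four parts, each containing at most one side of the cell. A part without a side becomes a face with an $\alpha$-edge, a $\beta$-edge and one piece of an original curve. A part with a side becomes a face with one edge of each color and two pieces of original curves. These pieces carry the labels of the corners joined by that side, which are different.

Now fix a vertex $v$. Number the darts with head $v$ cyclically as $d_0,\dots,d_{D-1}$, so that $d_{i+1}^+$ is the reverse of $d_i$. Let $W_i$ be the word on $d_i$, read away from $v$, from just after the three-quarter point up to and including the midpoint. Then each $W_i$ ends with $\gamma$, and $W(v)=W_0\cdots W_{D-1}$. The wedge between $d_i$ and $d_{i+1}$ is bounded by the last half of $d_i$ and the last quarter of $d_{i+1}$.

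In the whirl for $W(v)$, choose a prefix $H_0$ of $w_0$ that is followed by $W_0W_1\cdots$ and ends with a copy of $W(v)$ that no step changes. Define $H_{i+1}$ by the steps of the whirl:
$$H_iW_i\Rightarrow H_{i+1}.$$
Every $H_i$ ends with $\gamma$. Counting letters gives $|H_D|=|H_0|$, so $H_D=H_0$.

Place $H_i$ on the last quarter of $d_i$, with its final letter at the three-quarter point. Draw the step $H_iW_i\Rightarrow H_{i+1}$ in the wedge between $d_i$ and $d_{i+1}$. Its outermost arc is the $\gamma$-arc that bounds the wedge.

Every marked point on an edge of $M$ now has an arc of its color on both sides. The arcs thus form closed curves, and the curves of each color are simple and pairwise disjoint. Each end in the blueprint continues as the corresponding spiral. By (P) and Observation 1, no face in a wedge is popular.

### 3.5 Joining the curves

Section 3.4 works for any choice of whirls. We use this freedom to merge curves by local reconnection, in the standard way in which cycles are joined into an Euler tour.

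Call every occurrence of $U_{r(v)}$ in the chain of $v$ a *checkpoint*. Initially there is one. By Lemma 4, every end of the blueprint at $v$ reaches this checkpoint. By Lemmas 3 and 4, every curve passes through some checkpoint.

Take two letters of one color at a checkpoint, with no letter of that color between them. To *splice* them, insert into the chain a detour from $U_{r(v)}$ to itself. With $\{x,y\}=\{\alpha,\beta\}$, the detour for two letters $\gamma$ is
$$x\gamma y\gamma x\to xyx\to x\gamma y\gamma x,$$
and the detour for two letters $x$ is
$$\gamma x\gamma y\gamma x\gamma\to\gamma xyx\gamma\to\gamma y\gamma\to\gamma xyx\gamma\to\gamma x\gamma y\gamma x\gamma .$$

A splice cuts the two strands, joins their outer ends, and joins their inner ends. If they lay on different curves, these curves merge. A $\gamma$-splice reconnects no other color, and an $\alpha$- or $\beta$-splice reconnects only its own color and $\gamma$. Every arc in a detour reaches one of its two checkpoints, so every curve still passes through a checkpoint.

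As long as the letters $\alpha$ at some checkpoint lie on more than one curve, splice two successive ones that lie on different curves. Then do the same for $\beta$, and finally for $\gamma$. Each phase terminates and leaves the earlier colors intact.

Afterwards, at each checkpoint, all letters of one color lie on one curve. Successive checkpoints of a vertex share a strand of every color, because a splice interrupts at most two strands per color and $r(v)\ge4$. So each vertex is associated with one curve of each color. By Lemma 1(3), this curve is the same for all vertices. Hence exactly three curves remain.

### 3.6 Running time and size

Let $\ell=|W(v)|$. The chains in Lemmas 3 and 4 can be chosen with $O(\ell)$ rules. There are $O(\ell)$ splices of $\alpha$ and $\beta$ at $v$, since each reduces the number of curves of its color at $v$. After these, $O(\ell)$ curves of color $\gamma$ meet the checkpoints of $v$, so there are also $O(\ell)$ splices of $\gamma$.

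Each use of Lemma 2 lengthens the required prefixes by $O(\ell)$. A vertex of degree $D$ therefore contributes $O(D\ell^2)$ crossings. The blueprint has linear size, so the construction takes polynomial time. Together with Section 2 and Appendix A, this proves Theorem 1. ∎

If $M$ is connected, then $\ell=O(D)$ at every vertex. In particular, a connected arrangement of closed curves with $n$ crossings is resolved with $O(n)$ new crossings.

## 4 N$c$R for $c\ge4$

We now prove Theorem 2.

### 4.1 The condition is necessary

Suppose that some curves resolve $\mathcal A$. Take an ear of the trimmed arrangement, belonging to a curve $a$. Let $g$ be the corresponding arc of the original frame between the ends of $a$, and assume that no new curve ends in $g$.

We claim that the trimmed curves with ends in $g$, and also $a$, are uncrossed in the resolved arrangement. Consider them in the order of trimming, with $a$ last. The ear of the current curve consists of pieces of $g$ and of earlier curves, which are uncrossed by induction. So it lies on a single face. This face contains the first and the last edge of the current curve, which must therefore coincide.

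Since the ear of $a$ is not idle, a popular face of $\mathcal A$ lies between $a$ and $g$. Some new curve meets this face. It cannot leave the region between $a$ and $g$, so it is closed. The regions of different such ears are disjoint.

Thus each of the $m$ ears accounts for an endpoint of a new curve or for an entire closed curve. Hence at least $m/2$ curves were added.

### 4.2 The condition is sufficient

It is enough to resolve the trimmed arrangement with $\max\{4,\lceil m/2\rceil\}$ curves. We place all new endpoints on the original frame, of which every gap contains a piece. The trimmed curves then remain single edges.

For $m=0$, apply Theorem 1. For $m\in\{1,2\}$, one curve with ends in two different gaps destroys all ears, and Theorem 1 adds three more. So assume $m\ge3$. Then there are at least three open curves, and no two ears are adjacent.

**Auxiliary curves.** Add $h=\max\{1,\lceil m/2\rceil-3\}$ open curves that end in $2h$ different ears. At most six ears remain. Choose the last of these curves, $\delta$, as follows. It ends in two ears that are successive among all $m$ ears, and it runs very close to the frame, along the side that passes all the other ears.

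Traverse the frame in the direction in which Section 3.4 numbers the darts at $\infty$. Consider a remaining ear of a curve $a$, with first end $p$ and second end $q$. The endpoint before $p$ belongs to an original curve $b\ne a$. Call the short piece of $a$ between $p$ and $\delta$ a *stub*.

When we contract the exterior to $\infty$, we include a small neighborhood of each stub. Around $\infty$, the labels $b,a,a$ then become
$$b,\ \delta,\ a,\ \delta,\ a .$$
Hence (P) holds, and we can use the construction of Section 3. When the contraction is undone, the stub reappears in two faces. In the wedge $(b,\delta)$ it is harmless, because $a,b,\delta$ are distinct. In the final wedge $(\delta,a)$, which contains the ear, it must be separated from the edge at $q$. We do this by letting one of the three colored curves end there.

**A whirl with exits.** In a wedge that touches the frame, we allow an *exit step* $xw\Rightarrow w$. The first letter is joined to the frame, and all other letters are joined by parallel arcs.

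This creates two faces at the frame. The first has an $x$-edge and a piece of the first side of the wedge. The second has that $x$-edge, the next arc, and one piece of each side. In the wedge of an ear, the stub belongs to the first face, whose edges then lie on $x$, $\delta$ and $a$. Neither face is popular.

The graph $\Gamma$ has a vertex other than $\infty$, for instance the crossing of $\delta$ and $a$ near $q$. So $\infty$ has an edge that is not a loop. By adding two $2{+}2$ lenses to it if necessary, we ensure $r(\infty)\equiv2\pmod4$. The chain of Lemma 3 then ends in $(\gamma\alpha\beta)^2$.

For this word we use a different base whirl. Start with $w_0=(\gamma\alpha\beta)^\infty$. There are at least eight gaps, so we can choose six wedges at the frame that include all remaining ears. Perform an exit step in these wedges and no change in the others. This deletes six letters and returns to $w_0$. Every arc can again be traced back to a spiral, and the proof of Lemma 2 applies unchanged.

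Each color reaches the frame exactly twice. It therefore forms one open curve and possibly some closed curves. A splice of an open curve with a closed curve gives one open curve, so Section 3.5 leaves exactly one curve of each color. In total we have added $h+3=\max\{4,\lceil m/2\rceil\}$ curves. ∎

## 5 Conclusion

Apart from an obstruction at the frame that is easy to count, every arrangement without self-intersections becomes a basic nonogram after adding three curves, and three is optimal. Two cases remain unsettled: the complexity of N2R, and that of N3R for arrangements with ears. Our results do not address the question in [2] of a deterministic parameterized algorithm for N1R. For puzzle design, the next task is to reduce the number of new crossings, since our curves wind many times around each vertex.

## A Uncrossed closed curves

Call the uncrossed closed curves of $\mathcal A$ *rings*. The rings in a face $F$ of $M$ cut it into regions, whose adjacencies form a tree. Number the boundary walks $K_1,\dots,K_j$ of $F$ in the order in which a depth-first search of this tree meets them, and use this order for the bridges in Lemma 1.

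Every ring then separates an interval of the walks from the other walks, and these intervals are nested or disjoint. Call a ring *essential* if it has walks on both sides. The interval of an essential ring is delimited by two different bridges. If lenses have multiplied a bridge, fix one copy.

After constructing the three curves, we draw a new system of rings. The bridges cut the core of $F$ into two disks, each subdivided into faces. In each disk, draw a spanning tree of the adjacency graph of these faces, extended by one leaf to every bridge.

Since the intervals are nested or disjoint, the essential rings can be represented by disjoint chords of a disk that has one boundary segment for each bridge. Draw this chord diagram in a thin neighborhood of each of the two trees, with every chord following its tree path. The two drawings join across the bridges into disjoint closed curves.

Each of these curves passes through a face at most once, and it enters and leaves through different edges. So no resulting face has two edges of one ring, or two pieces of one old edge. Draw the other rings without crossings in the appropriate regions, nested as in $\mathcal A$. They are single edges and create no popular face.

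The new rings and the given rings cut $F$ into regions with the same adjacency tree and the same distribution of boundary walks. Corresponding regions are spheres with the same number of holes. Hence a homeomorphism of $F$ that fixes its boundary maps the new rings onto the given ones. Applying it to the three curves, in every face $F$, yields a resolution of $\mathcal A$. ∎
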